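\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Reg}{\mathcal R}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Regularity of the free boundary in the\\ fractional Alt--Phillips problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study nonnegative minimizers of the $H^s$ energy plus the integral of $u^\gamma$, for all
$s,\gamma\in(0,1)$. We show that flat free boundaries are $C^{1,\alpha}$, which was known only
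for $\gamma$ close to $0$. We then prove that the free boundary is a $C^{1,\alpha}$ hypersurface
outside a closed set of dimension at most $n-2$, and that its $(n-1)$-dimensional measure is
locally bounded independently of the minimizer.

The measure bound follows the route found by Engelstein, Kauranen, Prats, Sakellaris and Sire
for the thin one-phase problem. It needs two new ingredients: a Liouville theorem for a weighted
nonlocal Neumann problem, and the exclusion of two-sided one-dimensional cones.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the free boundary in the fractional Alt--Phillips problem. Fix $n\ge2$ and
$s,\gamma\in(0,1)$. We consider functions $u\ge0$ on $\R^n$ which minimize
\begin{equation}\label{eqJ}
\mathcal J(u)=\frac{c_{n,s}}4\iint\frac{(u(x)-u(y))^2}{|x-y|^{n+2s}}\,dx\,dy
+\frac1\gamma\int u^\gamma\,dx
\end{equation}
under compact perturbations in an open set $D$ (see Definition \ref{defMin}). Such a function
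solves
\begin{equation}\label{eqEL}
(-\Delta)^su=-u^{\gamma-1}\qquad\text{in }\{u>0\}\cap D,
\end{equation}
and the object of interest is the free boundary $F(u):=\partial\{u>0\}\cap D$. The natural
homogeneity and the model solution are
\[
\beta:=\frac{2s}{2-\gamma}\in(s,2s),\qquad U(x\cdot\nu):=A\,(x\cdot\nu)_+^\beta,\quad|\nu|=1,
\]
where $A=A(s,\gamma)>0$ is determined by \eqref{eqEL}.

\subsection*{Between the one-phase problem and the obstacle problem}

For the Laplacian, the theory goes back to Phillips \cite{Phi} and Alt and Phillips \cite{AP}. A
viscosity proof of the regularity of flat free boundaries is due to De Silva and Savin
\cite{DS21}.

For the fractional Laplacian, the two endpoints are well understood. The case $\gamma=1$ is the
obstacle problem \cite{CSS}. The limit case $\gamma=0$, where the potential is the measure of
$\{u>0\}$, is the thin one-phase problem of Caffarelli, Roquejoffre and Sire \cite{CRSire}. There,
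flat free boundaries are $C^{1,\alpha}$ by \cite{DSS} (see \cite{RW} for general kernels). Finite
perimeter and partial regularity were proved by De Silva and Savin \cite{DS15} for $s=1/2$, and by
Engelstein, Kauranen, Prats, Sakellaris and Sire \cite{EKPSS} for all $s$.

Much less is known for $0<\gamma<1$. Yang \cite{Yang} proved optimal regularity and
nondegeneracy of minimizers. Wu \cite{Wu} showed that blow-ups are homogeneous, and that flat
free boundaries are $C^{1,\alpha}$ when $\gamma$ is close to $0$. Both authors work with the
Caffarelli--Silvestre extension of \eqref{eqJ}, whereas we work with \eqref{eqJ} itself. To our
knowledge, the regularity of flat free boundaries has remained open for the other values of
$\gamma$, and finite perimeter and partial regularity have remained open for every
$\gamma\in(0,1)$. We settle these questions in the whole range.

\subsection*{Strategy and main results}

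The measure $\mu=-(-\Delta)^su$ is not concentrated on $F(u)$. For the model solution it has
density comparable to $|x\cdot\nu|^{\beta-2s}$ on both sides of the free boundary. Hence it does
not control the perimeter. The same obstruction occurs for $\gamma=0$, and the key idea of
\cite{EKPSS}, which builds on \cite{DS15}, is to reverse the classical order of the argument. One
first bounds the singular set by dimension reduction, and then obtains the perimeter bound from
compactness and an iterated covering. The measure $\mu$ is used instead to make the estimates
independent of the minimizer.

We follow this plan. A point $x\in F(u)$ is \emph{regular} if some limit of
$r^{-\beta}u(x+r\,\cdot)$, as $r\to0$, is a model solution. We write $\Reg(u)$ for the set of
regular points, and $\Sigma(u):=F(u)\setminus\Reg(u)$.

\begin{theorem}[Partial regularity]\label{thMain}
Let $n\ge2$, let $s,\gamma\in(0,1)$, and let $u$ be a minimizer of $\mathcal J$ in $D\subset\R^n$.
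\begin{enumerate}
\item There is $C=C(n,s,\gamma)$ such that
\[
\HH^{n-1}(F(u)\cap B_r(x))\le Cr^{n-1}\qquad\text{whenever }B_{2r}(x)\subset D.
\]
In particular, $\{u>0\}$ has locally finite perimeter in $D$.
\item The set $\Reg(u)$ is relatively open in $F(u)$, and it is a $C^{1,\alpha}$ hypersurface for
every $\alpha<2s-\beta$.
\item The set $\Sigma(u)$ has Hausdorff dimension at most $n-2$. If $n=2$, it is discrete in $D$.
\end{enumerate}
\end{theorem}

We do not know whether the bound $n-2$ is sharp. For $\gamma=0$ the known bound is $n-3$
\cite{EKPSS}, but the planar energy argument behind it is borderline and does not apply when
$\gamma>0$.

The plan requires an $\eps$-regularity theorem, which is our second result.

\begin{theorem}[Flatness implies regularity]\label{thFlat}
Let $0<\alpha<2s-\beta$. There are $\eps_0,C>0$, depending only on $n,s,\gamma,\alpha$, with the
following property. If $u$ is a minimizer in $B_1$ and
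\[
U(x_n-\eps_0)\le u(x)\le U(x_n+\eps_0)\qquad\text{in }B_1,
\]
then in $B_{1/2}$ the set $\{u>0\}$ coincides with $\{x_n>g(x')\}$, where
$\|g\|_{C^{1,\alpha}}\le C$, and all the free boundary points are regular.
\end{theorem}

No assumption is made on the size of $u$ outside $B_1$.

Writing $u=U(x_n+\eps v)$ and letting $\eps\to0$ leads to the equation
\[
\text{p.v.}\int_{\{y_n>0\}}\frac{v(x)-v(y)}{|x-y|^{n+2s}}\,y_n^{\beta-1}\,dy=0
\qquad\text{in }\{x_n>0\}.
\]
When $\gamma\beta<1$, it has the locally bounded solution $x_n^{1-\gamma\beta}$, which must be
ruled out by a boundary condition. We derive this condition, in weak form, from the inner
variations of $u$. The quadratic error is controlled by the growth of $\mu$. We then show that
solutions growing slightly faster than linearly are affine. Barriers are used only at the end, to
make the convergence uniform up to the free boundary, so we need no Harnack inequality for flat
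solutions.

The induction over dyadic scales is that of Caffarelli, Roquejoffre and Savin \cite{CRSavin}, and
the barrier step is in the spirit of De Silva \cite{DS11}. First variations are also used to
identify a linearized nonlocal equation in \cite{WW}, for stationary nonlocal minimal surfaces.
Liouville theorems for unweighted nonlocal Neumann problems appear in \cite{FR,DRVW}. As in
\cite{DRVW}, we use the Mellin transform.

Dimension reduction presents a second difficulty. For $\gamma>0$, equation \eqref{eqEL} has
homogeneous solutions which are positive on both sides of a hyperplane, and these could produce a
singular set of dimension $n-1$. We show that they never minimize, by one argument for $s<1/2$
and another for $s\ge1/2$.

The paper is organized as follows. Section \ref{secPre} fixes the setting. Section
\ref{secBounds} contains uniform bounds and compactness, and Section \ref{secMono} deals with
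cones. The estimates of Section \ref{secBounds} and the monotonicity formula are versions of
results in \cite{Yang,Wu}, which we prove in the form we need. Section \ref{secLin} studies the
linearized problem. Theorem \ref{thFlat} is proved in Section \ref{secFlat}, and Theorem
\ref{thMain} in Section \ref{secMeasure}.

\subsubsection*{Notation}

We write $x=(x',x_n)$ and $\Pi:=\{x_n>0\}$. Constants $c,C$ depend on $n,s,\gamma$ and on the
exponents and test functions fixed in the argument at hand. The notation $f\lesssim g$ means
$f\le Cg$, and $f\approx g$ means $f\lesssim g\lesssim f$. We set $P(t):=t^\gamma/\gamma$ and
\[
u_{x,r}:=r^{-\beta}u(x+r\,\cdot),\qquad w:=(u/A)^{1/\beta},\qquad\theta_*:=1+2s-\beta\in(1,2).
\]
Thus $u=U(w)$. We also write $U$ for the function $x\mapsto U(x_n)$. Note that
$\gamma\beta=2\beta-2s$ and $\beta>2s-1$.

\section{Preliminaries}\label{secPre}

Let $K(x):=c_{n,s}|x|^{-n-2s}$ be the kernel of $L:=(-\Delta)^s$. Set
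\[
\E(f,g):=\frac12\iint(f(x)-f(y))(g(x)-g(y))K(x-y),\qquad
\|f\|_{L^1_s}:=\int\frac{|f(x)|\,dx}{(1+|x|)^{n+2s}}.
\]

\begin{definition}\label{defMin}
A nonnegative function $u\in L^1_s\cap H^s_{\rm loc}(D)$ is a minimizer in $D$ if
\[
\D_u(\varphi):=\E(u,\varphi)+\tfrac12\E(\varphi,\varphi)+\int\big(P(u+\varphi)-P(u)\big)\ge0
\]
for all $\varphi\in H^s(\R^n)$ with compact support in $D$ and $u+\varphi\ge0$. It is a global
minimizer if $D=\R^n$.
\end{definition}

If $u$ is a minimizer, then so is $u_{x,r}$ in the rescaled domain. We use the following
classical facts; see \cite{Lan,FRbook}.

\begin{enumerate}
\item[(F1)] For $-1<p<2s$ we have $L(x_n)_+^p=\lambda(p)x_n^{p-2s}$ in $\Pi$, and $\lambda(p)<0$
if $s<p<2s$. Thus $A^{2-\gamma}=-1/\lambda(\beta)$.
\item[(F2)] The Green function of $L$ in a ball satisfies $0\le G(x,y)\lesssim|x-y|^{2s-n}$. If
$h\ge0$ in $\R^n$ and $Lh=0$ in $B_2$, then
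$\sup_{B_1}h+\int_{B_1^c}h(y)|y|^{-n-2s}dy\lesssim h(0)$.
\item[(F3)] Let $Lf=g$ in $B_1$. Then $\|f\|_{C^\sigma(B_{1/2})}$, for $\sigma<2s$, is controlled
by $\|f\|_{L^\infty(B_1)}+\|f\|_{L^1_s}+\|g\|_{L^\infty(B_1)}$. If
$\|g\|_{C^\sigma(B_1)}$ is added to this sum, it controls $\|f\|_{C^{\sigma+2s}(B_{1/2})}$, for
all $\sigma>0$ such that $\sigma$ and $\sigma+2s$ are not integers.
\end{enumerate}

For $|r|\le1$, the average of $|r+h_n|^{\beta-1}$ over $h\in B_\rho$ is $\lesssim\rho^{\beta-1}$
if $\beta\le1$, and $\lesssim(1+\rho)^{\beta-1}$ if $\beta>1$. Summing over dyadic annuli gives
\begin{equation}\label{eqWeight}
\int\min\{|h|^2,|h|^\theta\}\,|r+h_n|^{\beta-1}K(h)\,dh\le C_\theta
\qquad\text{for }|r|\le1,\ 0\le\theta<\theta_*.
\end{equation}

We next record the inner variation formula. Fix $\varphi,\zeta\in C_c^\infty(D)$ with $\zeta=1$
near $\supp\varphi$. Write $f_1=\zeta f$, $f_2=(1-\zeta)f$ and $\delta f=f(x)-f(y)$, and define
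\begin{align*}
K_\varphi(x,y)&:=(\partial_n\varphi(x)+\partial_n\varphi(y))K(x-y)
+(\varphi(x)-\varphi(y))\partial_nK(x-y),\\
\Lambda(f,g)&:=\frac12\iint\delta f_1\,\delta g_1\,K_\varphi
+\int f\,\partial_n(\varphi Lg_2)+\int g\,\partial_n(\varphi Lf_2).
\end{align*}
Since $|K_\varphi|\lesssim K$, we have
\begin{equation}\label{eqLambdaBound}
|\Lambda(f,g)|\lesssim\|f\|_*\|g\|_*,\qquad\text{where }
\|f\|_*:=\|\zeta f\|_{H^s}+\|f\|_{L^1_s}.
\end{equation}

\begin{lemma}\label{lemInner}
Let $u$ be a minimizer in $D$, and let $u_\tau:=u\circ\Phi_\tau^{-1}$ with
$\Phi_\tau(x):=x+\tau\varphi(x)e_n$. Then $\D_u(u_\tau-u)=O(\tau^2)$ as $\tau\to0$, and
\begin{equation}\label{eqInner}
\tfrac12\Lambda(u,u)+\int P(u)\,\partial_n\varphi=0.
\end{equation}
Moreover, for smooth $f,g\in L^1_s$,
\begin{equation}\label{eqLambdaSmooth}
\Lambda(f,g)=-\int\varphi\,(\partial_nf\,Lg+\partial_ng\,Lf).
\end{equation}
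\end{lemma}

\begin{proof}
Let $j_\tau=1+\tau\partial_n\varphi$ and $K^\tau=K(\Phi_\tau x-\Phi_\tau y)j_\tau(x)j_\tau(y)$.
A change of variables gives
\[
\D_u(u_\tau-u)=\frac14\iint(\delta u_1)^2(K^\tau-K)
+\int u\,\big[j_\tau\,(Lu_2)\circ\Phi_\tau-Lu_2\big]+\tau\int P(u)\partial_n\varphi.
\]
The $\tau$-derivatives of $K^\tau$ are $O(K)$, and $Lu_2$ is smooth near $\supp\varphi$. So this
is a smooth function of $\tau$ with a minimum at $0$, and its derivative there is the left-hand
side of \eqref{eqInner}. For a smooth function $f$, the derivative of the quadratic part also
equals $\E(f,-\varphi\partial_nf)$. Polarization gives \eqref{eqLambdaSmooth}.
\end{proof}

\section{Uniform bounds and compactness}\label{secBounds}

\subsection{Growth of the distributional fractional Laplacian}

\begin{lemma}\label{lemMeasure}
If $u$ is a minimizer in $D$, then $\mu:=-Lu$ is a nonnegative Radon measure in $D$, and
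\begin{equation}\label{eqMu}
\mu(B_r(x))\le Cr^{n+\beta-2s}\qquad\text{whenever }B_{2r}(x)\subset D.
\end{equation}
\end{lemma}

\begin{proof}
Let $0\le\varphi\in C_c^\infty(D)$ and $\tau>0$. The competitor $(u-\tau\varphi)_+$ has no more
potential energy than $u$, and no more Gagliardo energy than $u-\tau\varphi$. Hence
$-\tau\E(u,\varphi)+\frac{\tau^2}2\E(\varphi,\varphi)\ge0$, which gives $\mu\ge0$.

For \eqref{eqMu} we may take $x=0$ and $r=1$. Let $0\le\varphi\in C_c^\infty(B_2)$ equal $1$ in
$B_1$. Since $P$ is subadditive, $\D_u(\varphi)\ge0$ gives
$\int\varphi\,d\mu\le\frac12\E(\varphi,\varphi)+\int P(\varphi)$.
\end{proof}

As in \cite[Section 7]{EKPSS}, the Green function turns this into a pointwise bound.

\begin{lemma}\label{lemGrowth}
A minimizer $u$ in $D$ is continuous in $D$. It is smooth in $\{u>0\}\cap D$, where it solves
\eqref{eqEL}. If $B_{8r}(x)\subset D$, then
\begin{equation}\label{eqHarnack}
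\sup_{B_r(x)}u+r^{2s}\int_{|y-x|>r}\frac{u(y)\,dy}{|y-x|^{n+2s}}\le C\big(u(x)+r^\beta\big).
\end{equation}
If $B_R\subset D$ and $u(0)=0$, then $w$ is $C$-Lipschitz in $B_{R/16}$.
\end{lemma}

\begin{proof}
Take $x=0$ and $r=1$. Let $h$ solve $Lh=0$ in $B_2$, with $h=u$ outside. Then
$h-u=\int G(\cdot,y)\,d\mu(y)$ in $B_2$. By (F2) and \eqref{eqMu}, the part of this integral
within distance $\rho$ of the pole is $O(\rho^\beta)$. So $h-u$ is continuous and
$0\le h-u\le C$. Now (F2) gives \eqref{eqHarnack}. Two-sided variations give \eqref{eqEL}, and
smoothness follows from (F3).

For the last claim, let $x\in B_{R/16}$ with $u(x)>0$. By \eqref{eqHarnack} at the origin,
$w(x)\lesssim|x|$. Set $r=cw(x)$ with $c$ small. Applying \eqref{eqHarnack} at $x$ and at the
points of $B_r(x)$, we find that $u_{x,r}\approx1$ in $B_1$ and $\|u_{x,r}\|_{L^1_s}\lesssim1$.
Iterating (F3) gives $|\nabla u(x)|\lesssim r^{\beta-1}$, that is, $|\nabla w(x)|\lesssim1$.
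\end{proof}

\begin{lemma}[Nondegeneracy]\label{lemNondeg}
If $u$ is a minimizer in $B_{8r}(x)$ and $x\in\overline{\{u>0\}}$, then
$\sup_{B_r(x)}u\ge cr^\beta$.
\end{lemma}

\begin{proof}
Take $x=0$ and $r=1$, and suppose that $u\le\eta\rho^\beta$ in $B_1$, with $\eta,\rho\in(0,1/4)$.
Pick $x_1\in B_\rho$ with $u(x_1)>0$. The function $u-\eta\rho^{\beta-2}|\cdot-x_1|^2$ has a
positive maximum over $\overline{B_1}$ at some point $z\in B_\rho(x_1)$. We use this paraboloid in
$B_\rho(z)$, the bound $\eta\rho^\beta$ in the rest of $B_1$, and \eqref{eqHarnack} outside $B_1$.
This gives
\[
\rho^{\beta-2s}\le u(z)^{\gamma-1}=-Lu(z)\le C\eta\rho^{\beta-2s}+C,
\]
which is false if $\eta$ and $\rho$ are small.
\end{proof}

\subsection{Compactness}

We say that $u$ is \emph{$\eps$-flat in $B_r(x)$}, in the direction $\nu$, if
\[
\big((y-x)\cdot\nu-\eps r\big)_+\le w(y)\le\big((y-x)\cdot\nu+\eps r\big)_+
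\qquad\text{for }y\in B_r(x).
\]

\begin{lemma}\label{lemCompact}
Let $u_k$ be minimizers in $B_{R_k}$, with $R_k\to\infty$ and $u_k(0)=0$. A subsequence converges
locally uniformly, in $H^s_{\rm loc}$ and in $L^1_s$ to a global minimizer $u$. Moreover:
\begin{enumerate}
\item if $x_k\in F(u_k)$ and $x_k\to x$, then $x\in F(u)$;
\item if $0<\eps<1$ and $u$ is $\eps$-flat in $B_{2r}(x)$, then $u_k$ is $3\eps$-flat in $B_r(x)$
for large $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lemGrowth}, the $u_k$ are locally bounded in the H\"older (or Lipschitz) norm of
exponent $\min\{\beta,1\}>s$. Their tails outside $B_R$ are $O(R^{\beta-2s})$ for $R\le R_k/8$.
This gives the convergence.

Let $\varphi$ be a competitor for $u$, and let $0\le\zeta\le1$ be a cutoff equal to $1$ on
$\supp\varphi$. Then $\varphi_k=\varphi+\zeta(u-u_k)$ is a competitor for $u_k$, and
$\varphi_k\to\varphi$ in $H^s$. Hence $\D_u(\varphi)=\lim\D_{u_k}(\varphi_k)\ge0$.

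By Lemma \ref{lemNondeg}, $u_k$ vanishes for large $k$ on any compact subset of the interior of
$\{u=0\}$. Together with the locally uniform convergence of $w_k$, this gives both assertions.
\end{proof}

A \emph{blow-up} of $u$ at a point $x\in D$ with $u(x)=0$ is such a limit of $u_{x,r_k}$, where
$r_k\to0$. If $x\in F(u)$, then $0$ is a free boundary point of every blow-up.

\section{Monotonicity formula and one-dimensional cones}\label{secMono}

The next lemma is due to Wu \cite{Wu}. It is modelled on the formulas of Weiss \cite{Weiss} and
Allen \cite{Allen}.

\begin{lemma}\label{lemCone}
Every blow-up of a minimizer at a free boundary point is homogeneous of degree $\beta$.
\end{lemma}

\begin{proof}
Let the point be $0$. Let $\bar u(X)$, with $X=(x,y)\in\R^{n+1}_+$, be the Poisson extension of
$u$ from \cite{CS}. Set $\omega=d_sy^{1-2s}$, with the usual normalizing constant $d_s$. If $Z$
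has bounded support and its trace $\varphi$ has compact support in $D$, then
\[
\int\omega\,\nabla\bar u\cdot\nabla Z=\E(u,\varphi),\qquad
\int\omega\,|\nabla Z|^2\ge\E(\varphi,\varphi).
\]
Let $\mathbf B^+$ be the upper unit half-ball and $\mathbf S^+$ the upper unit half-sphere. For
small $r$, it follows that $\bar u_r(X):=r^{-\beta}\bar u(rX)$ minimizes
\[
W(Z):=\frac12\int_{\mathbf B^+}\omega|\nabla Z|^2+\int_{B_1}P(Z(\cdot,0))
-\frac\beta2\int_{\mathbf S^+}\omega Z^2
\]
among nonnegative functions with the same values on $\mathbf S^+$. Let $Z_r$ be the
$\beta$-homogeneous extension of these values. Differentiating in polar coordinates gives, for
a.e.\ $r$,
\[
r\frac d{dr}W(\bar u_r)=(n+\gamma\beta)\big(W(Z_r)-W(\bar u_r)\big)
+\frac12\int_{\mathbf S^+}\omega\,(X\cdot\nabla\bar u_r-\beta\bar u_r)^2.
\]
The first term is nonnegative. By \eqref{eqHarnack}, $\bar u_r\le C$ on $\mathbf S^+$, so
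$W(\bar u_r)$ is bounded below. Hence the last term is integrable near $r=0$ with respect to
$dr/r$. By Fatou's lemma, the extension $\bar u_0$ of any blow-up satisfies
$X\cdot\nabla\bar u_0=\beta\bar u_0$.
\end{proof}

The case $s<1/2$ of the next proposition adapts the translation argument of Savin and Valdinoci
\cite{SV}, which is also used in \cite[Section 6]{EKPSS}. We use it in the quantitative form of
\cite{CSV}.

\begin{proposition}\label{propOneD}
If $u=b_+(x_n)_+^\beta+b_-(x_n)_-^\beta$ is a nonzero global minimizer, then $u=U(\pm x_n)$.
\end{proposition}

\begin{proof}
If one coefficient vanishes, then \eqref{eqEL} shows that the other equals $A$. Suppose that
$b_+,b_->0$, and fix $0\le\varphi\in C_c^\infty(B_3)$ equal to $1$ in $B_2$.

\emph{Case $s\ge1/2$.} Since $n+\beta-2s>n-1$, estimate \eqref{eqMu} shows that $\mu$ gives no
mass to $\{x_n=0\}$. So $\mu=P'(u)\,dx$, and for $\tau>0$,
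\[
0\le\frac{\D_u(\tau\varphi)}{\tau^2}=\frac12\E(\varphi,\varphi)
-\int\frac{P(u)+\tau\varphi P'(u)-P(u+\tau\varphi)}{\tau^2}.
\]
The last integrand is nonnegative by concavity. As $\tau\to0$ it tends to
$\frac{1-\gamma}2u^{\gamma-2}\varphi^2\approx|x_n|^{-2s}\varphi^2$, which is not integrable. This
contradicts Fatou's lemma.

\emph{Case $s<1/2$.} Let $\tau>0$ be small and $\psi=u_\tau-u$, as in Lemma \ref{lemInner}. Both
$\psi_+$ and $-\psi_-$ are competitors, and
\[
\D_u(\psi)=\D_u(\psi_+)+\D_u(-\psi_-)+\iint\psi_+(x)\psi_-(y)K(x-y).
\]
So the double integral is $O(\tau^2)$.

In $B_1$ we have $\psi(x)=u(x-\tau e_n)-u(x)$. Therefore $\psi_+\gtrsim\tau^\beta$ where
$-\tau<x_n<0$, and $\psi_-\gtrsim\tau^\beta$ where $\tau<x_n<2\tau$. The pairs with
$|x-y|\approx\tau$ then contribute at least $c\tau^{1+2\beta-2s}=c\tau^{1+\gamma\beta}$. Since
$\gamma\beta<2s<1$, this is a contradiction for small $\tau$.
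\end{proof}

\section{The linearized problem}\label{secLin}

Set $a:=\beta-1$, and fix exponents $\alpha>0$ and $\theta$ with $1+\alpha<\theta<\theta_*$. Define
\[
\A f(x):=\text{p.v.}\int_\Pi(f(x)-f(y))\,y_n^a\,K(x-y)\,dy.
\]
In $\Pi$ we have $\A f=L((x_n)_+^af)-fL((x_n)_+^a)$. Differentiating (F1) gives
$\beta\lambda(\beta-1)=(\beta-2s)\lambda(\beta)$. Hence, in $\Pi$,
\begin{equation}\label{eqAlinear}
\A x_n=\frac{2s}\beta\lambda(\beta)\,x_n^{\beta-2s}<0,\qquad\A x_i=0\quad\text{for }i<n.
\end{equation}

We call $\varphi\in C_c^\infty(\R^n)$ \emph{admissible} if $\partial_n\varphi=0$ near
$\{x_n=0\}$. For such functions,
\begin{equation}\label{eqAphi}
|\A\varphi(x)|\le C_\varphi(1+|x|)^{-n-2s}\qquad\text{for all }x\in\R^n.
\end{equation}
Indeed, near $\{x_n=0\}$ the first order Taylor term of $\varphi$ is odd in $y'-x'$ and drops
out, so \eqref{eqWeight} applies. Away from $\{x_n=0\}$ the weight is smooth.

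\begin{definition}
A function $v$ on $\Pi$ is a \emph{Neumann solution} if $|v(x)|\le C_v(1+|x|)^{1+\alpha}$ and
\[
\int_\Pi v\,\A\varphi\;x_n^a\,dx=0\qquad\text{for every admissible }\varphi.
\]
\end{definition}

This class is linear, and invariant under dilations and under translations in $x'$. Test
functions supported in $\Pi$ show that $f=(x_n)_+^av$ solves $Lf=\lambda(a)x_n^{-2s}f$ in $\Pi$.
By (F3), $v$ is smooth in $\Pi$, with local bounds in terms of $C_v$, and $\A v=0$ pointwise.

\begin{theorem}\label{thLiouville}
Every Neumann solution is an affine function of $x'$.
\end{theorem}

\subsection{An estimate in one variable}

Let $\A_1$ denote the operator $\A$ in dimension one.

\begin{lemma}\label{lemOneD}
Let $g\in C^2(0,\infty)$ satisfy $|g(t)|\le(1+t)^{1+\alpha}$ and $\|g\|_{C^2([1/2,4])}\le1$.
Suppose that, for some $f$ with $|f|\le1$,
\begin{equation}\label{eqWeakOneD}
\int_0^\infty g\,\A_1\varphi\;t^a\,dt=\int_0^\infty f\varphi\;t^a\,dt
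\end{equation}
for all admissible $\varphi$ supported in $(-1,1)$. Then $g$ has a limit $g(0)$ at $0$, and
$|g(t)-g(0)|\le Ct^\theta$ for $0<t<1$.
\end{lemma}

\begin{proof}
Multiply $g$ by a cutoff which equals $1$ on $[0,2]$ and vanishes for $t\ge3$. On $(0,1)$ this
changes $f$ by a bounded function. On $(3/4,\infty)$ we can evaluate $\A_1g$ pointwise. So we may
assume that $g$ is bounded, that $g(t)=0$ for $t\ge3$, and that \eqref{eqWeakOneD} holds for all
admissible $\varphi$, with $|f(t)|\lesssim(1+t)^{-1-2s}$.

\emph{Step 1: a convolution equation.} Let $G(x)=g(e^x)$ and $Q(y)=\frac d{dy}\varphi(e^y)$. Note
that $Q$ can be any function in $C_c^\infty(\R)$. Put
\[
m:=\beta-s-\tfrac12,\qquad\ell_j:=j+s+\tfrac12,\qquad\text{so that}\quad
\ell_0+m=\beta,\quad\ell_0-m=\theta_*.
\]
For $t=e^p<\tau=e^q$, the binomial series gives
\[
\frac{t^a\tau^a\,dt\,d\tau}{|t-\tau|^{1+2s}}
=e^{m(p+q)}\sum_{j\ge0}b_je^{-\ell_j(q-p)}\,dp\,dq,\qquad b_j\approx(1+j)^{2s}.
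\]
Assume for the moment that $g$ is constant near $0$. The left-hand side of \eqref{eqWeakOneD} is
then a positive multiple of the integral of $(\int_p^qG')(\int_p^qQ)$ against this measure.
Integrating first over $p<\min\{x,y\}$ and $q>\max\{x,y\}$, it becomes
\[
c\iint e^{2my}\,k(y-x)\,G'(x)\,Q(y)\,dx\,dy,\qquad
k(z):=e^{-mz}\sum_{j\ge0}\frac{b_j}{\ell_j^2-m^2}\,e^{-\ell_j|z|}.
\]
After an integration by parts in $x$, this identity extends to our bounded $g$ by dominated
convergence. The right-hand side of \eqref{eqWeakOneD} equals
$-\int Q(y)\int_0^{e^y}ft^a\,dt\,dy$. Therefore, in the sense of distributions,
\[
k*G'=H,\qquad H(y):=-c^{-1}e^{-2my}\int_0^{e^y}f(t)\,t^a\,dt.
\]
No constant of integration appears in $H$, and this is the Neumann condition.

We have $|H|+|H'|\lesssim e^{\theta_*y}$ for $y<0$, and $|H|+|H'|\lesssim e^{-2my}$ for $y>0$.
Since $-2m=1-\gamma\beta<1$, it follows that
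\begin{equation}\label{eqH}
\|e^{-\vartheta y}H\|_{W^{1,\infty}(\R)}\le C\qquad\text{for }1<\vartheta<\theta_*.
\end{equation}

\emph{Step 2: the symbol has no zeros.} For $-\beta<\vartheta<\theta_*$ we have
$|m+\vartheta|<\ell_0$. The Fourier transform of $e^{-\vartheta z}k(z)$ is
\[
\widehat k(\xi-i\vartheta)=\sum_{j\ge0}\frac{b_j}{\ell_j^2-m^2}\;
\frac{2\ell_j}{\ell_j^2-(m+\vartheta+i\xi)^2}.
\]
Both the real part and the modulus of the last denominator are comparable to $\ell_j^2+\xi^2$.
Hence, locally uniformly in $\vartheta$,
\begin{equation}\label{eqSymbol}
\operatorname{Re}\widehat k\approx\sum_{j\ge1}\frac{j^{2s-1}}{j^2+\xi^2}\approx(1+|\xi|)^{2s-2},
\qquad|\partial_\xi\widehat k|\lesssim(1+|\xi|)^{2s-3}.
\end{equation}

\emph{Step 3: inversion.} We use the following fact \cite[Section 7.4]{Hor}. For a distribution
$T$, the set of $\vartheta$ such that $e^{-\vartheta x}T$ is tempered is an interval. On the
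corresponding open strip, the Fourier--Laplace transform of $T$ is holomorphic and polynomially
bounded, locally uniformly in $\vartheta$. Conversely, every such function on a strip is the
transform of a distribution whose interval contains the given one.

For $-\beta<\vartheta<0$, both $e^{-\vartheta x}G$ and $e^{-\vartheta z}k$ are integrable. So
$e^{-\vartheta y}H$ is tempered, and $\widehat{G'}=\widehat H/\widehat k$ on these lines. By
\eqref{eqH} and \eqref{eqSymbol}, the quotient is holomorphic and polynomially bounded on the
whole strip $-\beta<\vartheta<\theta_*$. Thus $e^{-\theta x}G'$ is tempered, and the same formula
holds on the line $\vartheta=\theta$.

Let
\[
M(\xi):=\frac1{(1+i\xi)(\theta+i\xi)\,\widehat k(\xi-i\theta)}.
\]
By \eqref{eqSymbol}, $|M|\lesssim(1+|\xi|)^{-2s}$ and $|M'|\lesssim(1+|\xi|)^{-2s-1}$. Apply the
inequality $\|h\|_1^2\lesssim\|\widehat h\|_2\|\widehat h'\|_2$ to the dyadic pieces of $M$. The
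$j$-th piece has a kernel of $L^1$ norm $O(2^{-2sj})$, so $M=\widehat N$ with $N\in L^1$.

By \eqref{eqH}, the function $Y:=N*(1+\partial)(e^{-\theta y}H)$ is bounded. It satisfies
$Y'+\theta Y=e^{-\theta x}G'$. Hence $G-e^{\theta x}Y$ is constant, which is the claim.
\end{proof}

\subsection{Proof of the Liouville theorem}

\begin{proof}[Proof of Theorem \ref{thLiouville}]
Let $v$ be a Neumann solution. In this proof, all convolutions are in $x'$.

\emph{Step 1: solutions which are smooth in $x'$.} Let $V$ be a Neumann solution whose
$x'$-derivatives of order at most two are $O((1+|x|)^{1+\alpha})$. Split $\A=\A_1+\A_2$, where
$\A_1$ acts in the variable $x_n$ and
\[
\A_2f(x):=\frac12\iint_{y_n>0}\big(2f(x',y_n)-f(x'+h',y_n)-f(x'-h',y_n)\big)\,
y_n^aK(h',x_n-y_n)\,dh'dy_n.
\]
The operator $\A_2$ is symmetric with respect to $x_n^a\,dx$. By \eqref{eqWeight}, $\A_2V$ is
bounded on bounded subsets of $\Pi$.

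Testing with products $\varphi_1(x')\varphi_2(x_n)$, we see that for every $x'$ the function
$g=V(x',\cdot)$ satisfies \eqref{eqWeakOneD} with $f=-\A_2V(x',\cdot)$. By Lemma \ref{lemOneD},
$V$ is continuous in $\overline\Pi$ and $\partial_nV=0$ on $\partial\Pi$.

\emph{Step 2: nonzero tangential frequencies.} Let $\chi$ be a real Schwartz function on
$\R^{n-1}$ such that $\widehat\chi$ has compact support not containing $0$. We claim that
$V:=v*\chi$ vanishes. Step 1 applies to $V$. Choose an even Schwartz function $\rho\ge0$ with
$\int\rho=1$ and with $\widehat\rho$ supported so close to $0$ that $V*\rho=0$.

For $R\ge1$, let $\Psi(x)=(R^2+|x|^2)^{\theta/2}$. Then
\begin{equation}\label{eqPsi}
|\A\Psi(x)|\le C\,\Psi(x)\,(R+|x|)^{a-2s}\qquad\text{in }\Pi,
\end{equation}
with $C$ independent of $R$. To see this, rescale so that $R+|x|=1$. The first order Taylor
remainder of $\Psi$ at $x$ is $O(\min\{|h|^2,|h|^\theta\})$, and is handled by \eqref{eqWeight}.
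Since $|\partial_n\Psi(x)|\lesssim x_n$, the linear part contributes
$O(x_n^{1+\beta-2s})=O(1)$ by \eqref{eqAlinear}.

Suppose that $V\not\equiv0$. Changing sign if necessary, $M_0:=\sup V/\Psi>0$. Put $\eta=M_0/2$.
Since $\theta>1+\alpha$, the quotient $(V+\eta x_n)/\Psi$ attains its maximum $M\ge M_0$ at some
point $z\in\overline\Pi$. The function
\[
Z:=M\Psi-V-\eta x_n
\]
is nonnegative and vanishes at $z$. On $\partial\Pi$ we have $\partial_nZ=-\eta<0$, so $z\in\Pi$.
By \eqref{eqAlinear} and \eqref{eqPsi},
\[
\int_\Pi Z(y)\,y_n^aK(z-y)\,dy=-\A Z(z)\le CM\,\Psi(z)\,(R+|z|)^{a-2s}.
\]

On the other hand, $x_n\le\Psi$ gives $Z\ge M\Psi/2-V$. Since $\Psi$ is convex and $V*\rho=0$, we
get $(Z*\rho)(z',y_n)\ge M\Psi(z)/2$ for $y_n\ge z_n$. Also
$K(z-y)\ge c_\rho\,\rho(z'-y')$ for $z_n<y_n<z_n+1$. So the integral above is at least
$c_\rho' M\Psi(z)(1+z_n)^a$. As $1\le1+z_n\le R+|z|$, we conclude that
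\[
\min\{1,(R+|z|)^a\}\le C_\rho\,(R+|z|)^{a-2s}.
\]
Since $a<2s$, this is false for large $R$. The claim follows.

\emph{Step 3: conclusion.} For each $t>0$, the Fourier transform of $v(\cdot,t)$ is supported at
the origin. Since $1+\alpha<2$, the function $v(\cdot,t)$ is affine. So Step 1 applies to $v$,
with $\A_2v=0$. It also applies to $R^{-1-\alpha}v(R\,\cdot)$, whose growth constant is bounded
for $R\ge1$. For fixed $(x',t)$ and large $R$, Lemma \ref{lemOneD} gives
\[
|v(x',t)-v(x',0)|\le CR^{1+\alpha}(t/R)^\theta.
\]
Letting $R\to\infty$, we see that $v$ does not depend on $t$.
\end{proof}

\section{Improvement of flatness}\label{secFlat}

\subsection{Two comparison lemmas}

\begin{lemma}\label{lemSlope}
Let $u$ be a minimizer near $x_0$, and let $\psi\in C^1$ satisfy $\psi(x_0)=u(x_0)=0$.
\begin{enumerate}
\item If $w\ge\psi$ near $x_0$, then $|\nabla\psi(x_0)|\le1$.
\item If $x_0\in F(u)$ and $w\le\psi_+$ near $x_0$, then $|\nabla\psi(x_0)|\ge1$.
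\end{enumerate}
\end{lemma}

\begin{proof}
Rotate so that $\nabla\psi(x_0)=pe_n$ with $p\ge0$, and let $U(w_0)$ be a blow-up at $x_0$. The
function $w_0$ is Lipschitz in $\R^n$.

In the first case we may assume $p>0$, and we set $q=\inf_\Pi w_0/x_n\ge p$. In the second case
$0\not\equiv w_0\le p(x_n)_+$, and we set $q=\sup_\Pi w_0/x_n\in(0,p]$.

Let $y^k\in\Pi$ be a sequence along which $w_0/x_n\to q$. Translate in $x'$ and dilate so that
$y^k$ becomes $e_n$. The rescaled functions subconverge to a Lipschitz function $w_\infty$ with
$w_\infty(e_n)=q$. By (F3), $U(w_\infty)$ solves \eqref{eqEL} near $e_n$. It is touched at $e_n$
by $U(qx_n)$, globally from below in the first case and globally from above in the second.

At $e_n$, the values of $L$ on these two functions are $-P'(U(q))$ and $-q^{2s}P'(U(q))$,
respectively. Hence $q\le1$ in the first case and $q\ge1$ in the second.
\end{proof}

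\begin{lemma}\label{lemBarrier}
Let $\phi\in C_c^\infty(\R^n)$, $b\in\R$ and $\psi=x_n+\eps(\phi+b)$. If $\eps$ is small and
$0<\psi(x)\le1$, then
\[
\big|L(U\circ\psi)(x)+|\nabla\psi(x)|^{2s}P'(U(\psi(x)))\big|\le C_\phi\,\eps.
\]
\end{lemma}

\begin{proof}
Let $\ell$ be the first order Taylor polynomial of $\psi$ at $x$. Then
$L(U\circ\ell)(x)=-|\nabla\psi(x)|^{2s}P'(U(\psi(x)))$, and
$|\psi-\ell|(x+h)\lesssim\eps\min\{|h|^2,|h|\}$.

If $\beta\le1$, we have $|U(\psi)-U(\ell)|\lesssim|\psi-\ell|\,|\ell|^{\beta-1}$, and the claim
follows from \eqref{eqWeight} after a rotation. If $\beta>1$, we have
$|U(\psi)-U(\ell)|\lesssim|\psi-\ell|(1+|h|)^{\beta-1}$, whose integral against $K(h)$ is
$O(\eps)$ because $\beta<2s$.
\end{proof}

\subsection{The inductive step}

\begin{proposition}\label{propImprove}
Let $0<\alpha<2s-\beta$. There is $k_0$ such that the following holds for all $k\ge k_0$. Let $u$
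be a minimizer in $B_{100}$ with $0\in F(u)$. If $u$ is $2^{-j\alpha}$-flat in $B_{2^{-j}}$, in
some direction $\nu_j$, for $j=0,\dots,k$, then the same is true for $j=k+1$.
\end{proposition}

\begin{proof}
Comparing consecutive scales gives
\begin{equation}\label{eqNu}
|\nu_j-\nu_{j+1}|\lesssim2^{-j\alpha}.
\end{equation}
Suppose that the statement fails along a sequence $k\to\infty$. Rotate each counterexample so that
$\nu_k=e_n$, and rescale it by $2^{-k}$. We call the resulting function $u$, omitting the index
$k$, and set $\eps=2^{-k\alpha}$. It suffices to show that, along a subsequence, $u$ is
$o(\eps)$-flat in $B_{1/2}$.

\emph{Step 1: compactness.} By \eqref{eqNu}, for $1\le R\le2^k$ we have
\begin{equation}\label{eqTrapped}
(x_n-\eta)_+\le w\le(x_n+\eta)_+\quad\text{in }B_R,\qquad\eta:=C\eps R^{1+\alpha}\lesssim R.
\end{equation}
So $d:=u-U$ vanishes in $B_R\cap\{x_n<-\eta\}$, and
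\begin{equation}\label{eqd}
|d|\lesssim\eta\,(|x_n|+\eta)^{\beta-1}\qquad\text{in }B_R.
\end{equation}
In particular, $\int_{B_R}|d|\lesssim\eps R^{n+\alpha+\beta}$. Outside $B_{2^k}$ we use
\eqref{eqHarnack}. Since $\alpha<2s-\beta$, we obtain
\begin{equation}\label{eqTail}
\int_{|y|>R}\frac{|d(y)|\,dy}{|y|^{n+2s}}\lesssim\eps R^{\alpha+\beta-2s}+2^{k(\beta-2s)}
=\eps\big(R^{\alpha+\beta-2s}+o(1)\big).
\end{equation}

On compact subsets of $\Pi$ we have $Ld=P'(U)-P'(u)=O(\eps)$. By (F3), along a subsequence,
$d/\eps$ converges locally uniformly in $\Pi$. Equivalently,
\[
v_k:=\frac{w-x_n}\eps\longrightarrow v\quad\text{locally uniformly in }\Pi,
\qquad|v(x)|\lesssim(1+|x|)^{1+\alpha}.
\]
By \eqref{eqd}, the integral of $|d|/\eps$ over $B_R\cap\{x_n<\tau\}$ is at most
$C_R(\tau+\eps)^\beta$ for $0<\tau<1$. Together with \eqref{eqTail}, this shows that
\begin{equation}\label{eqConv}
d/\eps\longrightarrow A\beta\,(x_n)_+^a\,v\qquad\text{in }L^1_s.
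\end{equation}

\emph{Step 2: for every $\zeta\in C_c^\infty(\R^n)$ we have $\|\zeta d\|_{H^s}^2=o(\eps)$.} On a
fixed ball, $\|d\|_2^2\le\|d\|_\infty\|d\|_1=o(\eps)$. With $\mu_0:=-LU$, we have
\[
\E(\zeta d,\zeta d)=\int\zeta^2d\;(\mu_0-\mu)(dx)
+\frac12\iint d(x)d(y)(\zeta(x)-\zeta(y))^2K(x-y).
\]
The double integral is $o(\eps)$, by the $L^2$ bound and because $\|d\|_{L^1_s}\lesssim\eps$.

To estimate the first integral, fix $\tau\in(0,1)$. The region $\{x_n>\tau\}$ contributes at most
$C_\tau\eps^2$, and $\{x_n<-\tau\}$ contributes nothing for small $\eps$. By \eqref{eqMu}, the
measure $\mu$ gives mass $O(r^{1+\beta-2s})$ to $\supp\zeta\cap\{|x_n|\le r\}$, and the same
holds for $\mu_0$. By \eqref{eqd}, the strip $\{|x_n|\le\tau\}$ therefore contributes at most
\[
C\sum_{\substack{r\text{ dyadic}\\ \eps\lesssim r\lesssim\tau}}
\eps\,r^{\beta-1}\,r^{1+\beta-2s}\lesssim\eps\,\tau^{2\beta-2s}.
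\]
Since $\beta>s$, the claim follows by letting $\eps\to0$ and then $\tau\to0$.

\emph{Step 3: $v$ is a Neumann solution.} Let $\varphi$ be admissible, and let $\Lambda$ be the
associated form from Section \ref{secPre}. For $g\in C_c^\infty(\R^n)$ and smooth $f$ with
$f,\partial_nf\in L^1_s$, integration by parts in \eqref{eqLambdaSmooth} gives
\[
\Lambda(f,g)=\int g\,\Big(\partial_n\varphi\,Lf
-\big[L(\varphi\,\partial_nf)-\varphi\,L\partial_nf\big]\Big).
\]
The bracket equals $\text{p.v.}\int(\varphi(x)-\varphi(y))\partial_nf(y)K(x-y)\,dy$. Apply this to
mollifications of $U$ and pass to the limit, noting that $LU$ is smooth on
$\supp\partial_n\varphi$. We get
\[
\Lambda(U,g)=\int g\,\big(\partial_n\varphi\,LU-A\beta\,\A\varphi\big).
\]
By \eqref{eqLambdaBound}, \eqref{eqAphi} and density, this also holds for $g=d$.

Our sequence converges to $U$, so $U$ is a global minimizer by Lemma \ref{lemCompact}. Hence both
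$u$ and $U$ satisfy \eqref{eqInner}. Subtracting the two identities gives
\[
A\beta\int d\,\A\varphi=\frac12\Lambda(d,d)+\int\big(P(u)-P(U)+d\,LU\big)\,\partial_n\varphi.
\]
The first term on the right is $o(\eps)$, by \eqref{eqLambdaBound} and Step 2. The support of
$\partial_n\varphi$ is at positive distance from $\{x_n=0\}$. On its lower part, $u=U=0$ for small
$\eps$. On its upper part, $LU=-P'(U)$ and the integrand is $O(\eps^2)$.

Dividing by $\eps$ and using \eqref{eqConv}, we obtain $\int_\Pi v\,\A\varphi\,x_n^a=0$. By
Theorem \ref{thLiouville}, $v(x)=v_0+p\cdot x'$, and we use this formula to define $v$ on all of
$\R^n$.

\emph{Step 4: convergence up to the free boundary.} We claim that
\begin{equation}\label{eqUniform}
v_k\le v+o(1)\ \text{ in }\overline{\{u>0\}}\cap\overline{B_{1/2}},\qquad
v_k\ge v-o(1)\ \text{ in }\overline{B_{1/2}}.
\end{equation}
Suppose that the first inequality fails by some $\delta>0$ at points converging to $x_0$. By
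Step 1, $x_0\in\partial\Pi$. Take $\phi\in C_c^\infty(\R^n)$ with
\[
\phi=v+M|x-x_0|^2-x_n\qquad\text{in }B_1,
\]
where $M$ is large. Let $b_k$ be the maximum of $v_k-\phi$ over
$\overline{\{u>0\}}\cap\overline{B_1}$, attained at $x^k$. By \eqref{eqTrapped}, $v_k$ is bounded
on this set. So $\delta/2\le b_k\le C$, and $x^k\in B_{1/4}(x_0)$ if $M$ is large.

If a subsequence of $x^k$ converged to a point of $\Pi$, then along it
$\limsup b_k\le\sup_t(t-Mt^2)=1/(4M)$, which is less than $\delta/2$ for large $M$. Hence
$x^k_n\to0$.

Let $\psi=x_n+\eps(\phi+b_k)$. Then
\[
w\le\psi_+\ \text{ in }B_1,\qquad r_k:=w(x^k)=\psi(x^k)\to0,\qquad
|\nabla\psi(x^k)|=1-\eps+o(\eps).
\]
By Lemma \ref{lemSlope}, $r_k>0$. So $U\circ\psi$ touches $u$ from above in $B_1$, at a point
where \eqref{eqEL} holds. Also $\|u-U\circ\psi\|_{L^1_s}\lesssim\eps$. Using Lemma
\ref{lemBarrier}, we find
\[
-P'(U(r_k))=Lu(x^k)\ge L(U\circ\psi)(x^k)-C\eps\ge-|\nabla\psi(x^k)|^{2s}P'(U(r_k))-C\eps.
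\]
Thus $P'(U(r_k))\le C$. This is impossible, because $P'(U(r))=A^{\gamma-1}r^{\beta-2s}\to\infty$
as $r\to0$.

For the second inequality in \eqref{eqUniform}, note that $v_k\ge-C$ in $\overline{B_1}$, and that
$v_k\to+\infty$ locally uniformly in $\{x_n<0\}$. So a failure can again occur only at points
converging to some $x_0\in\partial\Pi$. Take $\phi=v-M|x-x_0|^2+x_n$ in $B_1$, and minimize
$v_k-\phi$ over $\overline{B_1}$. As before, the minimum points satisfy $x^k\in B_{1/4}(x_0)$ and
$x^k_n\to0$. Now $w\ge\psi$ in $B_1$, with equality at $x^k$, and
$|\nabla\psi(x^k)|=1+\eps+o(\eps)$. The first part of Lemma \ref{lemSlope} gives $r_k>0$. The last
display holds with the inequalities and the signs of the errors reversed, and it yields the same
contradiction.

\emph{Step 5: conclusion.} Since $0\in F(u)$ and $v_k(0)=0$, \eqref{eqUniform} gives $v_0=0$.
Therefore
\[
\big(x_n+\eps\,p\cdot x'-o(\eps)\big)_+\le w\le\big(x_n+\eps\,p\cdot x'+o(\eps)\big)_+
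\qquad\text{in }B_{1/2}.
\]
Normalizing the vector $(\eps p,1)$ changes these bounds by $O(\eps^2)$. So $u$ is $o(\eps)$-flat
in $B_{1/2}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thFlat}]
Fix a large $k_1\ge k_0$, and let $x\in F(u)\cap B_{3/4}$. Then $|x_n|\le\eps_0$, and
$u_{x,1/400}$ is a minimizer in $B_{100}$. If $\eps_0$ is small, this function satisfies the
hypotheses of Proposition \ref{propImprove} with $k=k_1$ and all $\nu_j=e_n$. By induction, it is
$2^{-j\alpha}$-flat in $B_{2^{-j}}$ for every $j$.

By \eqref{eqNu}, the directions converge to some $\nu_x$, with $|\nu_x-e_n|\le1/10$ if $k_1$ is
large. Moreover, for $|y-x|\le1/400$,
\[
\big((y-x)\cdot\nu_x-C|y-x|^{1+\alpha}\big)_+\le w(y)
\le\big((y-x)\cdot\nu_x+C|y-x|^{1+\alpha}\big)_+.
\]
In particular, $x$ is regular, and
\begin{equation}\label{eqTaylor}
|(y-x)\cdot\nu_x|\le C|y-x|^{1+\alpha}\qquad\text{for }y\in F(u),\ |y-x|\le1/400.
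\end{equation}

Each vertical line over $\{|x'|\le2/3\}$ meets $F(u)$, and does so only within
$\{|x_n|\le\eps_0\}$. For small $\eps_0$, \eqref{eqTaylor} shows that it meets $F(u)$ exactly
once, and that the resulting function $g$ is Lipschitz. By \eqref{eqTaylor} again, $g$ has at
every point a first order expansion with error $C|h|^{1+\alpha}$. Hence
$\|g\|_{C^{1,\alpha}}\le C$. By the flatness hypothesis, $u$ is positive above the graph and zero
below it.
\end{proof}

\section{Size of the singular set and of the free boundary}\label{secMeasure}

We now follow the scheme of \cite[Sections 4 and 5]{EKPSS}. If $x\in\Reg(u)$, Lemma
\ref{lemCompact} shows that for every $\eps>0$ the function $u$ is $\eps$-flat in arbitrarily
small balls centered at $x$. So the second part of Theorem \ref{thMain} follows from Theorem
\ref{thFlat}. The same two results give the following stability property.

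\begin{lemma}\label{lemStable}
Let $u_k\to u$ as in Lemma \ref{lemCompact}, and let $x\in\Reg(u)$. There is $r>0$ such that, for
large $k$,
\[
F(u_k)\cap B_r(x)\subset\Reg(u_k)\qquad\text{and}\qquad
\HH^{n-1}(F(u_k)\cap B_r(x))\le Cr^{n-1}.
\]
In particular, limits of points of $\Sigma(u_k)$ belong to $\Sigma(u)$.
\end{lemma}

\begin{proof}
Choose $r$ such that $u$ is $(\eps_0/3)$-flat in $B_{4r}(x)$. For large $k$, $u_k$ is
$\eps_0$-flat in $B_{2r}(x)$, and Theorem \ref{thFlat} applies.
\end{proof}

\subsection{Dimension reduction}

\begin{proof}[Proof of the third part of Theorem \ref{thMain}]
If $u$ is $\beta$-homogeneous, then
\[
u_{x,r}\big((1+\tau r)y+\tau x\big)=(1+\tau r)^\beta u_{x,r}(y).
\]
So every blow-up of $u$ at $x\ne0$ is invariant in the direction $x$. It also inherits the
translation invariances of $u$.

Let $u$ be a minimizer with $\HH^m(\Sigma(u))>0$ for some $m>n-2$. At $\HH^m$-a.e.\
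$x\in\Sigma(u)$ we have
\[
\limsup_{r\to0}r^{-m}\,\HH^m_\infty(\Sigma(u)\cap B_r(x))>0,
\]
see \cite[Chapter 11]{Giusti}. Blow up at such a point, along radii realizing the upper limit, and
call the limit $u^0$. By Lemma \ref{lemStable}, any open cover of
$\Sigma(u^0)\cap\overline{B_1}$ eventually covers the rescaled singular sets in $\overline{B_1}$.
Hence $\HH^m(\Sigma(u^0))>0$. By Lemma \ref{lemCone}, $u^0$ is homogeneous.

Suppose that $u^j$ is a homogeneous global minimizer with $\HH^m(\Sigma(u^j))>0$, invariant along
a subspace of dimension $j\le n-2$. This subspace is $\HH^m$-null, so we can repeat the blow-up at
a point outside it. The limit $u^{j+1}$ has the same properties, with one more invariant
direction. Finally, $u^{n-1}$ depends on one variable and has singular points. This contradicts
Proposition \ref{propOneD}.

Now let $n=2$, and suppose that distinct points $x_k\in\Sigma(u)$ converge to $x\in D$. Blowing up
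at $x$ with radii $|x_k-x|$, we get a homogeneous minimizer with a singular point
$z\in\partial B_1$. Its blow-ups at $z$ depend on one variable. By Proposition \ref{propOneD}, $z$
is regular, which is a contradiction.
\end{proof}

\subsection{Finite perimeter}

The next lemma and its iteration are the argument of \cite{DS15} and \cite[Section 5.1]{EKPSS}.

\begin{lemma}\label{lemCover}
There is $R_*=R_*(n,s,\gamma)\ge4$ with the following property. If $u$ is a minimizer in
$B_{R_*}$ and $0\in F(u)$, then there are finitely many balls $B_{r_i}(x_i)$, with
$x_i\in F(u)\cap B_2$, such that
\[
\sum_ir_i^{n-1}\le\frac1{2^{n-1}},\qquad
\HH^{n-1}\Big(F(u)\cap\overline{B_1}\setminus\bigcup_iB_{r_i}(x_i)\Big)\le R_*.
\]
\end{lemma}

\begin{proof}
Suppose that $u_k$ is a counterexample for $R_*=k$, and pass to a limit $u$ as in Lemma
\ref{lemCompact}. The compact set $\Sigma(u)\cap\overline{B_1}$ is $\HH^{n-1}$-null. Cover it by
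finitely many balls $B_{r_i/2}(y_i)$, with $y_i\in\overline{B_1}$ and $\sum r_i^{n-1}\le2^{1-n}$.
The rest of $F(u)\cap\overline{B_1}$ is a compact subset of $\Reg(u)$. Cover it by finitely many
balls given by Lemma \ref{lemStable}.

For large $k$, the two families together cover $F(u_k)\cap\overline{B_1}$. The measure of $F(u_k)$
in the second family is bounded independently of $k$. Discard the balls $B_{r_i/2}(y_i)$ which
miss $F(u_k)$, and replace each of the others by a ball of radius $r_i$ centered at one of its
points on $F(u_k)$. For large $k$, this contradicts the choice of $u_k$.
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{thMain}]
Let $u$ be as in Lemma \ref{lemCover}. Since $r_i\le1/2$ and $R_*\ge4$, each $u_{x_i,r_i}$ is
again a minimizer in $B_{R_*}$ with a free boundary point at the origin. So the lemma can be
iterated.

After $j$ steps, $F(u)\cap\overline{B_1}$ is covered by a set $\Gamma_j\supset\Gamma_{j-1}$ with
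\[
\HH^{n-1}(\Gamma_j)\le R_*\sum_{i<j}2^{-i}\le2R_*,
\]
together with balls whose radii satisfy $\sum r^{n-1}\le2^{-j}$. The part of
$F(u)\cap\overline{B_1}$ outside $\bigcup_j\Gamma_j$ is therefore $\HH^{n-1}$-null. Hence
$\HH^{n-1}(F(u)\cap\overline{B_1})\le2R_*$.

If $u$ is a minimizer in $B_{2r}(x)$, cover $F(u)\cap B_r(x)$ by at most $CR_*^n$ balls of radius
$r/R_*$ centered on this set, and apply the previous bound in each of them. This gives the stated
estimate. Finally, an open set whose boundary has locally finite $\HH^{n-1}$ measure has locally
finite perimeter \cite[4.5.11]{Federer}.
\end{proof}

\end{document}
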